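\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dom}{{{\mathbb T}^d}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonlocal systems with and without detailed balance]{Nonlocal cross-diffusion systems \\ with and without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Multi-species nonlocal cross-diffusion systems on the torus are studied for arbitrary masses and arbitrary positive diffusion coefficients. A unique global smooth solution is shown to exist if the kernels are uniform limits of step functions. Neither detailed balance nor positive definiteness is required. This covers all continuous kernels, indicator functions of boxes, and, in one dimension, all kernels of bounded variation. For general bounded kernels, either of the two structural conditions alone is sufficient. They cannot both be dropped: in every dimension $d\ge2$, two species coupled by bounded even kernels of bounded variation can blow up in finite time. Under detailed balance, global weak solutions are also obtained for measure kernels that are positive semidefinite up to an exponentially integrable part.
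\end{abstract}

\keywords{Cross diffusion, nonreciprocal interaction, top-hat kernel, Fisher information, global existence of solutions, finite-time blow-up.}
\subjclass[2020]{35K40, 35K55, 35B44, 35Q92.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the global solvability of the system
\begin{equation}\label{1.eq}
  \pa_t u_i-\sigma_i\Delta u_i=\diver(u_i\na p_i[u]),\quad t>0,\quad
  u_i(0)=u_i^0\quad\mbox{in }\dom,\ i=1,\ldots,n,
\end{equation}
on the torus $\dom=\R^d/\Z^d$, where $\sigma_i>0$ and the potentials are the convolutions
\begin{equation}\label{1.p}
  p_i[u]=\sum_{j=1}^n K_{ij}*u_j.
\end{equation}
The system is a mean-field limit of interacting particles \cite{CDJ19} and a model for populations that sense each other at a distance \cite{GHLP22,PL19}. The standard example in ecology is the top-hat kernel $K_{ij}=a_{ij}\mathrm{1}_{[-R,R]}$ in one dimension.

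J\"ungel, Portisch, and Zurek \cite{JPZ22} constructed global weak solutions for equal diffusion coefficients and kernels in $L^s(\dom)$, with $s=d/2$ if $d>2$. They imposed two structural conditions. The first is detailed balance: for some weights $\pi_i>0$,
\begin{equation}\label{1.db}
  \pi_iK_{ij}(z)=\pi_jK_{ji}(-z),\quad i,j=1,\ldots,n.
\end{equation}
The second is the nonnegativity of the quadratic form
\begin{equation}\label{1.E}
  E_K(v)=\sum_{i,j=1}^n\pi_i\int_\dom v_i\,(K_{ij}*v_j)dx,\quad v\in L^2(\dom;\R^n).
\end{equation}
Both conditions are restrictive. The first fails when one species chases another that runs away (see \cite{GeNi26} for the dynamics of a nonreciprocal system). The second fails for the top-hat kernel, as was pointed out in \cite{CSS26}.

The closest later work is that of Carrillo, Salmaniw, and Skrzeczkowski \cite{CSS26}. They proved global existence for bounded kernels if the mass is small. For arbitrary mass, they treated bounded even kernels of bounded variation in detailed balance. On the basis of simulations, they expected detailed balance to be a technical requirement, and they left well-posedness without it open. J\"ungel, Nguyen, and Sun \cite{JNS26} proved existence, uniqueness, and stability of weak solutions for symmetric positive semidefinite kernels that are bounded or satisfy $\na K_{ij}\in L^{d,\infty}$; see also \cite{JLS26}. The large-data results without structural conditions that we know of require weakly differentiable kernels. Twice differentiable kernels are considered in \cite{GHLP22}. McCusker, Meyer, and Rajendran \cite{MMR26} assume $\na K_{ij}\in L^{q_{ij}}$, where $q_{ij}>1$ and the geometric mean of the exponents along each interaction cycle is at least $d$. For singular kernels and small data, see \cite{CoRa24}.

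We remove both structural conditions for a class of kernels that contains all continuous kernels and the one-dimensional top-hat kernel. For the latter, this confirms the expectation of \cite{CSS26} on the torus. We also show that the expectation fails for general bounded kernels of bounded variation when $d\ge2$.

\subsection{Description of the approach}

For a positive function $v$, let
$$
  H(v)=\int_\dom v\log v\,dx,\quad I(v)=\int_\dom\frac{|\na v|^2}{v}dx,\quad
  J(v)=\int_\dom v|\na^2\log v|^2dx,
$$
and set $I(u)=\sum_iI(u_i)$, $J(u)=\sum_iJ(u_i)$. Integration by parts shows that smooth positive solutions satisfy
\begin{equation}\label{1.H}
  \frac{d}{dt}\sum_{i=1}^n\pi_iH(u_i)+\sum_{i=1}^n\pi_i\sigma_iI(u_i)=-\sum_{k=1}^dE_K(\pa_ku)
\end{equation}
and, if \eqref{1.db} holds,
\begin{equation}\label{1.F}
  \frac{d}{dt}\bigg(\sum_{i=1}^n\pi_i\sigma_iH(u_i)+\frac12E_K(u)\bigg)
  +\sum_{i=1}^n\pi_i\int_\dom u_i|\na(\sigma_i\log u_i+p_i[u])|^2dx=0.
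\end{equation}
Without structural conditions, neither identity gives a bound. For bounded kernels, the right-hand side of \eqref{1.H} is at most a constant times the mass times the Fisher information $I(u)$, so the problem is mass critical.

We first show that $I(u)$ can become large only if mass concentrates. For a step kernel, the concentration must be visible in a one-dimensional marginal of $\sum_iu_i$. The drift in direction $x_k$ is bounded by finitely many translates of the $k$th marginal. We add up many such translates, over a set that is almost invariant under the jump locations (a F{\o}lner set). The primitive of this sum satisfies, up to small errors, a scalar parabolic inequality with quadratic growth in the gradient. An exponential weight then leads to
$$
  \int_{t-r^2}^t\|\na p_i[u]\|_{L^\infty(\dom)}dt'\le Cr
$$
on the relevant scales $r$. Although $C$ is large, such a drift cannot keep a Brownian particle in a thin slab, and concentration is excluded. Summing over the species is a familiar device for reaction-diffusion systems \cite{Pie10}, and exponential weights for quadratic growth are classical \cite{LSU68}.

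In the counterexample, four clusters sit at the corners of a square, and nonreciprocal forces make the square shrink. A bounded potential well leaks, so a further mechanism is needed to hold the clusters together. We add ripples to the kernel. Because the clusters move relative to each other, the ripples act as traveling waves that carry escaped particles back. This is the traveling-potential ratchet known from Brownian motors \cite{Rei02}.

In short, we obtain:
\begin{itemize}
\item unique global smooth solutions for bounded kernels that are uniform limits of step functions, or in detailed balance, or positive semidefinite;
\item global weak solutions for singular, indefinite kernels in detailed balance and unequal diffusion coefficients;
\item finite-time blow-up for bounded even kernels of bounded variation if $d\ge2$.
\end{itemize}

Section \ref{sec.main} contains the hypotheses and the three theorems, which are proved in Sections \ref{sec.bd}, \ref{sec.sing}, and \ref{sec.bu}. Auxiliary lemmas are given in Appendix \ref{aux}, and the local theory in Appendix \ref{local}.

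%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec.main}

We write $\|\cdot\|_p$ for the $L^p$ norm in space, $\|K\|_\infty=\max_{i,j}\|K_{ij}\|_\infty$, and $\Omega_T=\dom\times(0,T)$. For $0<h<1/2$, $\theta_h$ is a standard even mollifier supported in $\{|z|\le h\}$. A function on $\dom$ is a {\em step function} if, for some finite set $R\subset\T$, it is constant on each connected component of $(\T\setminus R)^d$. A function is {\em regulated} if it is a limit of step functions in $L^\infty(\dom)$. The following hypotheses are used in various combinations.

\begin{itemize}
\item[(H1)] Data: $d,n\ge1$, $\sigma_i>0$, and $u_i^0\in L^2(\dom)$ is nonnegative with mass $M_i>0$. We set $M=\sum_iM_i$.
\item[(H2)] Boundedness: $K_{ij}\in L^\infty(\dom)$ for all $i,j$.
\item[(H3)] Detailed balance: \eqref{1.db} holds for some $\pi_1,\ldots,\pi_n>0$.
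\item[(H4)] Positive semidefiniteness: $E_K\ge0$ for some $\pi_1,\ldots,\pi_n>0$.
\item[(H5)] Regulated kernels: Every $K_{ij}$ is regulated.
\end{itemize}

\begin{remark}[Kernels satisfying Hypothesis (H5)]\rm
Hypothesis (H5) imposes no relation between different kernels and no condition on their sign, size, or parity. It holds for continuous functions, for indicator functions of boxes with sides parallel to the axes, and for sums and products of these. If $d=1$, it holds for every function that has one-sided limits everywhere. This includes all functions of bounded variation, and in particular $K_{ij}=a_{ij}\mathrm{1}_{[-R_{ij},R_{ij}]}$ with arbitrary real $a_{ij}$ and arbitrary radii.
\qed\end{remark}

A {\em weak solution} on $(0,T)$ is a vector $u$ of nonnegative functions such that
\begin{equation}\label{2.class}
  u_i\in L^\infty(0,T;L^1(\dom)),\quad\sqrt{u_i}\in L^2(0,T;H^1(\dom)),\quad
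  \sqrt{u_i}\na p_i[u]\in L^2(\Omega_T),
\end{equation}
and, for all $\phi\in C_c^\infty(\dom\times[0,T))$,
\begin{equation}\label{2.weak}
  \int_{\Omega_T}\big(-u_i\pa_t\phi+(\sigma_i\na u_i+u_i\na p_i[u])\cdot\na\phi\big)dxdt
  =\int_\dom u_i^0\phi(\cdot,0)dx.
\end{equation}
It is {\em global} if this holds for every $T>0$. By the Gagliardo--Nirenberg and H\"older inequalities and \eqref{2.weak}, the norms in \eqref{2.class} control those in
\begin{equation}\label{2.reg}
  u_i\in L^{1+2/d}(\Omega_T),\quad\na u_i,\ u_i\na p_i[u]\in L^q(\Omega_T),\quad
  \pa_tu_i\in L^q(0,T;W^{-1,q}(\dom)),
\end{equation}
where $q=(d+2)/(d+1)$. This is the regularity of the solutions in \cite{JPZ22}. For bounded kernels, the last condition in \eqref{2.class} follows from the other two, since, as in \cite{CSS26},
\begin{equation}\label{2.drift}
  \|\na p_i[u]\|_\infty\le\|K\|_\infty\sum_{j=1}^n\|\na u_j\|_1\le\|K\|_\infty\sqrt{MI(u)}.
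\end{equation}

\begin{theorem}[Global existence for bounded kernels]\label{thm.bd}
Assume (H1), (H2), and at least one of (H3), (H4), (H5). Then \eqref{1.eq}--\eqref{1.p} has exactly one global weak solution. It belongs to $C^0([0,\infty);L^2(\dom))$, is smooth and positive for $t>0$, and satisfies
$$
  \sup_{t\ge1}\big(\|u(t)\|_\infty+I(u(t))\big)<\infty.
$$
\end{theorem}

The main case is (H5). In case (H3), the theorem removes the bounded variation and evenness assumed in \cite{CSS26}. In case (H4), it removes the symmetry assumed for bounded kernels in \cite{JNS26}, where, on the other hand, data in $L\log L$ are allowed.

Under detailed balance, the kernels may be much more singular.

\begin{theorem}[Global existence for singular kernels]\label{thm.sing}
Assume (H1), and let the $K_{ij}$ be finite signed measures on $\dom$ that satisfy (H3). Suppose that there are functions $S_{ij}$ such that
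\begin{equation}\label{2.exp}
  \int_\dom e^{\lambda|S_{ij}|}dz<\infty\quad\mbox{for all }\lambda>0
\end{equation}
and $E_K\ge E_S$, where both forms are built with the weights from (H3). Then \eqref{1.eq}--\eqref{1.p} has a global weak solution.
\end{theorem}

The existence assertion of \cite{JPZ22} is the case $S=0$, $K_{ij}\in L^s(\dom)$, $\sigma_1=\cdots=\sigma_n$. The theorem also allows, for instance, local repulsion combined with top-hat attraction of any strength. The logarithmic kernel of the planar Keller--Segel model, in which large masses blow up, satisfies \eqref{2.exp} only for small $\lambda$.

Our last result shows that (H1) and (H2) alone do not imply global existence.

\begin{theorem}[Finite-time blow-up]\label{thm.bu}
Let $d\ge2$, $n=2$, $\sigma_1=\sigma_2>0$, $K_{11}=K_{22}=0$, and $1\le\nu<2$. There exist even kernels $K_{12},K_{21}\in L^\infty(\dom)\cap W^{1,\nu}(\dom)$ with the following property. For every sufficiently large $M$, there is a smooth positive initial datum of total mass $M$ whose smooth solution blows up at a finite time $T^*$ and for which no global weak solution exists. If $d=2$, the kernels are smooth outside the origin, and at least half of the mass of each species concentrates at the origin as $t\to T^*$.
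\end{theorem}

Two large-mass problems remain open when neither (H3) nor (H4) holds. One is the indicator function of a Euclidean ball for $d\ge2$, which is not regulated. The other is the case of general bounded kernels for $d=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Global existence for bounded kernels}\label{sec.bd}

This section contains the proof of Theorem \ref{thm.bd}. Let $u$ be the maximal solution on $[0,T^*)$ given by Lemma \ref{lem.local}. Fix $0<t_0<\min\{1,T^*\}$ and write $I=I(u(t))$, $J=J(u(t))$, and $N=(1+I)^{1/2}$.

It is enough to bound $I$ on $[t_0,T^*)$. Lemma \ref{lem.local} then gives $T^*=\infty$, smoothness, and uniqueness. Moreover, $\na p_i[u]$ is then bounded by \eqref{2.drift}, and Duhamel's formula gives
$$
  \|u_i(t)\|_\infty\le C\tau^{-d/2}+C\tau^{1/2}\sup_{t-\tau\le t'\le t}\|u_i(t')\|_\infty,
  \quad 0<\tau\le1,\ t\ge t_0+\tau.
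$$
For a small fixed $\tau$, this yields the uniform $L^\infty$ bound.

{\em Step 1: A regularity criterion.} Define
$$
  \omega(h,t)=\max_{i,j}\big\|\,|K_{ij}-\theta_h*K_{ij}|*u_j(t)\big\|_\infty.
$$
We split $\na^2(K_{ij}*u_j)=\na^2(\theta_h*K_{ij})*u_j+(K_{ij}-\theta_h*K_{ij})*\na^2u_j$. The first term is bounded by $Ch^{-2}$. By the Cauchy--Schwarz inequality, the square of the second is at most $2\|K\|_\infty\omega(h,t)\int_\dom|\na^2u_j|^2/u_j\,dx$. With Lemma \ref{lem.fisher}, we obtain $\|\na^2p_i[u]\|_\infty^2\le Ch^{-4}+C\omega J$ and then
$$
  \frac{dI}{dt}\le-\big(\min_i\sigma_i-C\omega(h,t)\big)J+Ch^{-4}.
$$
Since $I^2\le CJ$, there are constants $\eps_0,c,C>0$, independent of $h$ and $t$, such that
\begin{equation}\label{3.crit}
  \omega(h,t)\le\eps_0\quad\mbox{implies}\quad\frac{dI}{dt}\le-cI^2+Ch^{-4}.
\end{equation}
Consequently, $I$ is bounded on $[t_0,T^*)$ once we find $h_0\in(0,1/2)$ such that
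\begin{equation}\label{3.goal}
  \omega(h_0,t)\le\eps_0\quad\mbox{for all }t\in[t_0,T^*)\mbox{ with }N(t)\ge1/h_0.
\end{equation}

{\em Step 2: The cases (H3) and (H4).} We have $H(u_i)\ge-1$ and $|E_K(u)|\le C$. Thus \eqref{1.F} in case (H3), or \eqref{1.H} in case (H4), shows that $H(u_i(t))\le C$ on $[t_0,T^*)$. By Lemma \ref{lem.orlicz}, for every $\lambda>0$ there is $h_0$ such that $\omega(h_0,t)\le(C+2)/\lambda$ on $[t_0,T^*)$. For large $\lambda$, this proves \eqref{3.goal}. From now on, we assume (H5).

{\em Step 3: Reduction to the marginals.} For $\xi\in\T$ and $k=1,\ldots,d$, let
$$
  g_k(\xi,t)=\sum_{i=1}^n\int_{\{x_k=\xi\}}u_i,\quad G(t)=\sum_{k=1}^d\|g_k(t)\|_2^2,\quad
  m(h,t)=\max_{k,\xi}\int_{\xi-h}^{\xi+h}g_k(\xi',t)d\xi'.
$$
The first integral is taken over the other $d-1$ variables and is a point evaluation if $d=1$. Since $\|g_k\|_1=M$ and $\|g_k\|_\infty\le M+\sqrt{MI}$, we have
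\begin{equation}\label{3.G}
  M^2\le G\le CN,\quad m(h,t)\le(2hG)^{1/2}.
\end{equation}

Approximate each $K_{ij}$ by a step function with an error of at most $\eps_0/(4M)$. Then $|K_{ij}-\theta_h*K_{ij}|\le\eps_0/(2M)$ outside a fixed number of slabs of the form $\{\dist(z_k,a)\le h\}$. Hence $\omega\le\eps_0/2+Cm$, and there is $\eps_1\in(0,M)$ such that
\begin{equation}\label{3.m}
  m(h,t)\le\eps_1\quad\mbox{implies}\quad\omega(h,t)\le\eps_0.
\end{equation}
By \eqref{3.G}, we may therefore apply \eqref{3.crit} at each time with $h=\eps_1^2/(2G)$. Using $I^2\ge N^4/2-1$ and \eqref{3.G} again,
$$
  2N\frac{dN}{dt}\le-cI^2+CG^4\le-\frac c2N^4+CGN^3.
$$
We divide by $N^3$ and integrate. This gives a constant $C_1$ such that
\begin{equation}\label{3.N}
  \int_{t_1}^tN\,dt'\le C_1\bigg(\frac1{N(t)}+\int_{t_1}^tG\,dt'\bigg),\quad 0<t_1<t<T^*.
\end{equation}

{\em Step 4: Estimate of the marginals.} We claim that there is a constant $C_2$ with the following property. For every $\eps\in(0,1]$, there exists $r_0\in(0,\sqrt{t_0})$ such that
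\begin{equation}\label{3.key}
  \int_{t-r^2}^tG\,dt'\le C_2\bigg(r+\eps\int_{t-r^2}^tN\,dt'\bigg),\quad 0<r\le r_0,\ t_0\le t<T^*.
\end{equation}
It is essential that $C_2$ does not depend on $\eps$.

Choose step functions $S_{ij}$ with $\|K_{ij}-S_{ij}\|_\infty\le\eps$, and let $R\subset\T$ be a finite set that serves for all of them. Their jumps are bounded by $A=2(\|K\|_\infty+1)$. Fix $k$ and write $g=g_k$. The derivative $\pa_kS_{ij}$ is a measure on the hyperplanes $\{z_k=a\}$, $a\in R$, whose density is bounded by $A$. Estimating the remainder $K_{ij}-S_{ij}$ as in \eqref{2.drift}, we find that
\begin{equation}\label{3.p}
  |\pa_kp_i[u](x)|\le A\sum_{a\in R}g(x_k-a)+\eps\sqrt MN.
\end{equation}

Let $\sigma_-=\min_i\sigma_i$ and $\sigma_+=\max_i\sigma_i$, and set
$$
  \lambda=(A+1)/\sigma_-,\quad\delta=e^{-\lambda M}/(2A).
$$
The subgroup of $\T$ generated by $R$ is isomorphic to $\Z^l\times\Gamma_0$, where $l\ge0$ and $\Gamma_0$ is finite. Let $\Gamma\subset\T$ correspond to $\{1,\ldots,L\}^l\times\Gamma_0$. For large $L$,
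\begin{equation}\label{3.fol}
  \#\{(\gamma,a)\in\Gamma\times R:\gamma-a\notin\Gamma\}\le\delta|\Gamma|,
\end{equation}
where $|\Gamma|$ is the cardinality of $\Gamma$. We choose $r_0\in(0,\sqrt{t_0})$ smaller than the distance between any two distinct points of $\Gamma$. Define
$$
  (U,\overline U,Z)(\xi,t)=\sum_{\gamma\in\Gamma}\sum_{i=1}^n\int_{\{x_k=\xi+\gamma\}}
  \big(u_i,\ \sigma_iu_i,\ u_i\pa_kp_i[u]\big).
$$
Then
$$
  \pa_tU=\pa_\xi(\pa_\xi\overline U+Z),\quad\sigma_-U\le\overline U\le\sigma_+U,\quad
  \|U\|_1=|\Gamma|M,\quad\|U\|_2^2\ge|\Gamma|\|g\|_2^2.
$$
By \eqref{3.p},
$$
  |Z(\xi)|\le A\sum_{\gamma\in\Gamma}\sum_{a\in R}g(\xi+\gamma)g(\xi+\gamma-a)+\eps\sqrt MNU(\xi).
$$
The products with $\gamma-a\in\Gamma$ are distinct terms of the expansion of $U(\xi)^2$. Each of the other products has integral at most $\|g\|_2^2$. In view of \eqref{3.fol}, there is a function $Z_0\ge0$ such that
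\begin{equation}\label{3.Z}
  |Z|\le AU^2+Z_0,\quad\|Z_0\|_1\le|\Gamma|\big(A\delta\|g\|_2^2+\eps M^{3/2}N\big).
\end{equation}

Let $r\le r_0$ and set $F(\xi,\xi')=\int_\xi^{\xi'}U$ for $\xi\le\xi'\le\xi+r$. The arcs $[\xi+\gamma,\xi'+\gamma]$, $\gamma\in\Gamma$, are disjoint. Hence $0\le F\le M$, however large $\Gamma$ is. Take $0\le\chi\in C_c^\infty(0,r)$ with $\int\chi=1$ and $\int|\chi'|\le C/r$, and put
$$
  \mathcal W(t)=\int_0^1\int_\xi^{\xi+r}\big(e^{\lambda F(\xi,\xi')}-1\big)\chi(\xi'-\xi)d\xi'd\xi.
$$
Since $\int_0^1F(\xi,\xi+h)d\xi=h|\Gamma|M$, we have $0\le\mathcal W\le\lambda e^{\lambda M}M|\Gamma|r$. Furthermore,
$$
  \pa_tF=(\pa_\xi\overline U+Z)(\xi')-(\pa_\xi\overline U+Z)(\xi),\quad
  \pa_{\xi'}F=U(\xi'),\quad\pa_\xi F=-U(\xi).
$$
We differentiate $\mathcal W$ and integrate by parts in the two terms that contain $\overline U$. There are no boundary terms, by periodicity and the support of $\chi$. Therefore,
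$$
  \frac{d\mathcal W}{dt}\le\lambda\iint e^{\lambda F}\sum_{y\in\{\xi,\xi'\}}
  \Big(\chi\big(|Z(y)|-\lambda U(y)\overline U(y)\big)+|\chi'|\overline U(y)\Big)d\xi'd\xi.
$$
The choice of $\lambda$ and \eqref{3.Z} give $|Z|-\lambda U\overline U\le Z_0-U^2$. As $1\le e^{\lambda F}\le e^{\lambda M}$, it follows that
\begin{align*}
  \frac1{2\lambda|\Gamma|}\frac{d\mathcal W}{dt}
  &\le-\|g\|_2^2+e^{\lambda M}\Big(A\delta\|g\|_2^2+\eps M^{3/2}N+\frac{C\sigma_+M}r\Big)\\
  &=-\frac12\|g\|_2^2+e^{\lambda M}\Big(\eps M^{3/2}N+\frac{C\sigma_+M}r\Big).
\end{align*}
Integration over $(t-r^2,t)$ and summation over $k$ prove \eqref{3.key}, with $C_2$ depending only on $d$, $M$, $\sigma_\pm$, and $\|K\|_\infty$.

{\em Step 5: End of the proof.} We fix $\eps\le1/(2C_1C_2)$ and insert \eqref{3.key} into \eqref{3.N}:
$$
  \int_{t-r^2}^tN\,dt'\le\frac{2C_1}{N(t)}+2C_1C_2r.
$$
By \eqref{2.drift}, there is a constant $C_0$ such that, for all $t\in[t_0,T^*)$,
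$$
  \int_{t-r^2}^t\|\na p_i[u]\|_\infty dt'\le C_0r\quad\mbox{whenever }1/N(t)\le r\le r_0.
$$
We apply Lemma \ref{lem.slab} to each $u_i/M_i$, with tolerance $\eps_1/M$. It provides $h_0>0$, independent of $t$, such that $m(h_0,t)\le\eps_1$ whenever $N(t)\ge1/h_0$. Together with \eqref{3.m}, this is \eqref{3.goal}, and Theorem \ref{thm.bd} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Global existence for singular kernels}\label{sec.sing}

We turn to Theorem \ref{thm.sing}. The use of two Lyapunov functionals follows \cite{JPZ22}, and the use of the equi-integrability provided by \eqref{1.F} follows \cite{CSS26}.

{\em Step 1: Approximation.} As in \cite{JNS26}, let $K_{ij}^\eps=\theta_\eps*\theta_\eps*K_{ij}$, and define $S_{ij}^\eps$ in the same way. The kernels $K_{ij}^\eps$ are smooth and satisfy (H3). Moreover,
$$
  E_{K^\eps}(v)=E_K(\theta_\eps*v)\ge E_{S^\eps}(v),\quad|E_{K^\eps}(v)|\le C\|v\|_2^2.
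$$
Let $u^\eps$ be the solution from Theorem \ref{thm.bd} with kernels $K_{ij}^\eps$ and datum $u^0$, and let $p_i^\eps$ be its potentials. All constants below are independent of $\eps$. By Jensen's inequality, mollifying a function $f$ does not increase $\int_\dom e^{\lambda|f|}dz$.

{\em Step 2: Uniform estimates.} Lemma \ref{lem.orlicz} shows that, for every $\lambda>0$,
$$
  E_{K^\eps}(u^\eps)\ge E_{S^\eps}(u^\eps)\ge-\frac C\lambda\sum_{j=1}^n(H(u_j^\eps)+1)-C(\lambda).
$$
We take $\lambda$ large and integrate \eqref{1.F}, using the continuity of $u^\eps$ in $L^2(\dom)$ at $t=0$:
\begin{equation}\label{4.F}
  \sup_{t\ge0}H(u_i^\eps(t))+\int_0^\infty\int_\dom
  \big|2\sigma_i\na\sqrt{u_i^\eps}+\sqrt{u_i^\eps}\na p_i^\eps\big|^2dxdt\le C.
\end{equation}

The right-hand side of \eqref{1.H} is at most $-\sum_kE_{S^\eps}(\pa_ku^\eps)$. Given a new $\lambda>0$, Lemma \ref{lem.orlicz} provides $h$, independent of $\eps$, such that $f_{ij}=S_{ij}^\eps-\theta_h*S_{ij}^\eps$ satisfies $\int_\dom e^{\lambda|f_{ij}|}dz\le2$. The part $\theta_h*S_{ij}^\eps$ contributes at most $C(h)$, as we see by moving both derivatives onto $\theta_h$. For the other part, the Cauchy--Schwarz inequality, Lemma \ref{lem.orlicz}, and \eqref{4.F} give
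\begin{align*}
  &\iint|f_{ij}(x-y)||\na u_i^\eps(x)||\na u_j^\eps(y)|dxdy\\
  &\qquad\le\Big(\big\||f_{ij}|*u_j^\eps\big\|_\infty I(u_i^\eps)\Big)^{1/2}
  \Big(\big\||f_{ij}(-\,\cdot)|*u_i^\eps\big\|_\infty I(u_j^\eps)\Big)^{1/2}\le\frac C\lambda I(u^\eps).
\end{align*}
For large $\lambda$, this term is absorbed in \eqref{1.H}, so $\int_0^TI(u^\eps)dt\le C(T)$. By \eqref{4.F}, all norms in \eqref{2.class}, and hence in \eqref{2.reg}, are bounded uniformly in $\eps$.

{\em Step 3: Limit $\eps\to0$.} By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, for every $T$, $u_i^\eps\to u_i$ in $L^q(\Omega_T)$ and a.e. Then $\sqrt{u_i^\eps}\to\sqrt{u_i}$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1(\dom))$, and $\na u_i^\eps\rightharpoonup\na u_i$ in $L^q(\Omega_T)$. Convolution with a finite measure is bounded on $L^q$, so $\na p_i^\eps\rightharpoonup\na p_i[u]$ in $L^q(\Omega_T)$.

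By Egorov's theorem, outside a set of arbitrarily small measure, $u_i$ is bounded and $u_i^\eps\to u_i$ uniformly. Therefore, every weak $L^2(\Omega_T)$ limit of $\sqrt{u_i^\eps}\na p_i^\eps$ equals $\sqrt{u_i}\na p_i[u]$. This proves \eqref{2.class} and the convergence $u_i^\eps\na p_i^\eps\rightharpoonup u_i\na p_i[u]$ in $L^1(\Omega_T)$. Passing to the limit in \eqref{2.weak} completes the proof of Theorem \ref{thm.sing}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite-time blow-up}\label{sec.bu}

It suffices to prove Theorem \ref{thm.bu} for $d=2$, since kernels and data may be taken independent of $x_3,\ldots,x_d$. If $u$ is a solution with diffusion coefficient $\sigma$, then $au(x,at)$ is a solution with diffusion coefficient $a\sigma$ and the same kernels. We may thus give each species mass $2$ and prove blow-up for all sufficiently small $\sigma=\sigma_1=\sigma_2$, with kernels that do not depend on $\sigma$.

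Fix $\alpha\in(1,2/\nu)$. The kernels contain a small parameter $\eta>0$, which is chosen before $\sigma$. The constants in $O(\cdot)$ depend neither on $\eta$ nor on $\sigma$. Constants $C$ may depend on $\eta$ but not on $\sigma$. A term $o(1)$ tends to zero as $\sigma\to0$ for fixed $\eta$, uniformly in space and time. For $z=(z_1,z_2)$, we write $z^*=(z_2,z_1)$ and $\bar z=(-z_1,z_2)$.

{\em Step 1: Construction of the kernels.} We choose smooth functions $\psi,\psi_0,\chi:\R\to[0,1]$ as follows: $\psi=0$ on $(-\infty,4]$, $\psi=1$ on $[6,\infty)$, and $|\psi'|\le1$; $\psi_0$ has compact support and equals $1$ on $[-60,60]$; $\chi$ is supported in $(-1/2,1/2)$ and equals $1$ on $[-1/4,1/4]$. Define
$$
  \Psi(\zeta,\varphi)=\int_0^\zeta(a+\eta)\psi_0(a)da+\psi(|\zeta|)\sin(|\zeta|+\varphi).
$$
The first term is an off-center well, and the second consists of the ripples. The function $\Psi$ and each of its derivatives are bounded uniformly in $\eta\le1$, and
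\begin{align}
  \pa_\zeta\Psi=\zeta+\eta,\quad\pa_\varphi\Psi&=0&&\mbox{if }|\zeta|\le4,\label{5.P1}\\
  \pm\pa_\zeta\Psi&\ge|\zeta|/2-\eta&&\mbox{if }0\le\pm\zeta\le60,\label{5.P2}\\
  \pm\pa_\zeta\Psi&\ge\cos(\pm\zeta+\varphi)&&\mbox{if }\pm\zeta\ge6.\label{5.P3}
\end{align}
Let $k(z)=0$ for $z_1\le0$, and for $z_1>0$ let
$$
  \zeta(z)=z_2z_1^{-\alpha},\quad\varphi(z)=\eta z_1^{1-\alpha},\quad
  k(z)=\chi(z_1)\chi(z_2/z_1)\Psi(\zeta(z),\varphi(z)).
$$
Identifying $\T^2$ with $[-1/2,1/2)^2$, we set
$$
  K(z)=k(z)+k(-z)+k(z^*)+k(-z^*),\quad K_{12}(z)=K(z),\quad K_{21}(z)=K(\bar z).
$$
The four terms of $K$ are supported in sectors that meet only at the origin. Both kernels are bounded, smooth outside the origin, and invariant under $z\mapsto-z$ and $z\mapsto z^*$. Moreover,
\begin{equation}\label{5.K}
  |\na^mK(z)|\le C|z|^{-m\alpha},\quad m=1,2.
\end{equation}
Since $\alpha\nu<2$, they belong to $W^{1,\nu}(\T^2)$.

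{\em Step 2: Initial datum and bootstrap assumption.} Let $\rho=\eta/4$ and $\eps=\sigma^3$. For a function $s(t)>0$ with $s(0)=\sigma$, specified below, we put
$$
  c=\Big(\frac s2,\frac s2\Big),\quad w=s^\alpha,\quad y=\frac{x-c}w,\quad Y=\max\{|y_1|,|y_2|\},\quad
  \varphi_0=\eta s^{1-\alpha}=\frac{\eta s}w.
$$
We call $Q(t)=\{Y\le\rho\}$ the core. It lies in the larger square $D(t)=\{Y<\varphi_0\}$, whose side is $2\eta s$.

Let $\beta_0$ be a probability density that is the square of a smooth radial function supported in $\{|y|\le\rho/2\}$. Let $\beta(x)=w^{-2}\beta_0(y)$, evaluated at $t=0$, and
$$
  u_1^0(x)=(1-\eps/4)(\beta(x)+\beta(-x))+\eps/2,\quad u_2^0(x)=u_1^0(\bar x).
$$
These functions are smooth and positive, have mass $2$, and satisfy $I(u_i^0)\le Cw(0)^{-2}$. Let $u$ be the maximal solution on $[0,T^*)$ from Lemma \ref{lem.local}. By uniqueness,
$$
  u_i(x)=u_i(-x)=u_i(x^*),\quad u_2(x)=u_1(\bar x)
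$$
at all times. In particular, the drift $b=-\na(K*u_2)$ of the first species satisfies $b(x^*)=b(x)^*$. We define $s$ on $[0,T^*)$ by $\dot s=2b_2(c,t)$, so that $\dot c=b(c,t)$.

We call $T\in[0,T^*)$ {\em good} if, on $[0,T]$, the function $s$ is positive and nonincreasing and
\begin{equation}\label{5.boot}
  \int_{Q(t)}u_1dx\ge1-\eps.
\end{equation}
Clearly, $T=0$ is good. In Steps 3--6, we work on $[0,T]$ for a good $T$, and all estimates are independent of $T$. We then have $w/s\le\sigma^{\alpha-1}=o(1)$. By symmetry, the mass of $u_1$ outside $Q\cup(-Q)$ is at most $2\eps$, and so is the mass of $u_2$ outside $\bar Q\cup(-\bar Q)$. Here $\bar Q$ is the image of $Q$ under $x\mapsto\bar x$.

{\em Step 3: Fisher information.} Let $I=I(u_1)=I(u_2)$ and $J=J(u_1)=J(u_2)$. We split $K=K'+K''$ with $K'(z)=\chi(2|z|/s)K(z)$. Then $K'$ is supported in $\{|z|\le s/4\}$, and \eqref{5.K} gives $|\na^mK''|\le Cw^{-m}$ for $m=1,2$. For $x\in D\cup(-D)$, the ball of radius $s/4$ around $x$ does not meet $\bar Q\cup(-\bar Q)$. The Cauchy--Schwarz inequality and Lemma \ref{lem.fisher} yield
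\begin{equation}\label{5.near}
  |K'*\na u_2|^2\le C\eps I,\quad|K'*\na^2u_2|^2\le C\eps J\quad\mbox{in }D\cup(-D).
\end{equation}
Outside this set, we have $|K'*\na^2u_2|^2\le CJ$, and the mass of $u_1$ is at most $2\eps$. Hence $\int_{\T^2}u_1|\na^2p_1[u]|^2dx\le C(w^{-4}+\eps J)$. For small $\sigma$, Lemma \ref{lem.fisher} gives
$$
  \frac{dI}{dt}\le-(\sigma-C\sigma^2)J+\frac C{\sigma w^4}\le-\frac\sigma8I^2+\frac C{\sigma w^4}.
$$
Since $w$ is nonincreasing and $I(0)\le Cw(0)^{-2}$, we conclude that
\begin{equation}\label{5.I}
  I(t)\le\frac C{\sigma w(t)^2}.
\end{equation}

{\em Step 4: Computation of the drift.} By \eqref{5.near} and \eqref{5.I}, $w|K'*\na u_2|\le C\sigma$ in $D$. The mass outside $\bar Q\cup(-\bar Q)$ contributes at most $C\eps$ to $w\na K''*u_2$. The sets $\bar Q$ and $-\bar Q$ have centers $c-(s,0)$ and $c-(0,s)$. Thus, for $x\in D$,
\begin{equation}\label{5.b}
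  wb_2(x)=-\int_{\bar Q}w(\pa_2k)(x-x')u_2(x')dx'-\int_{-\bar Q}w(\pa_1k)((x-x')^*)u_2(x')dx'+o(1).
\end{equation}
The arguments of $k$ lie in the square $\{|z_1-s|\le2\eta s,\ |z_2|\le2\eta s\}$. There, $k=\Psi(\zeta,\varphi)$ and
\begin{equation}\label{5.grad}
\begin{aligned}
  w\pa_2\zeta&=(s/z_1)^\alpha=1+O(\eta),&w\pa_1\zeta&=-\alpha(z_2/z_1)(s/z_1)^\alpha=O(\eta),\\
  \pa_2\varphi&=0,&w\pa_1\varphi&=O(\eta).
\end{aligned}
\end{equation}

Suppose first that $Y\le1$, and write $x'=\bar c+wy'$ for $x'\in\bar Q$. In both integrals, $|\zeta|\le4$, $w\pa_2\zeta=1+o(1)$, and $w\pa_1\zeta=o(1)$. In the first one, $\zeta(x-x')=y_2-y_2'+o(1)$. The mass of $u_2$ in $\bar Q$ lies in $[1-\eps,1]$, so \eqref{5.P1} shows that
\begin{equation}\label{5.core}
  wb_2=-y_2-\eta+\mu(t)+o(1),\quad\mu(t)=\int_{\bar Q}y_2'u_2dx'\in[-\rho,\rho].
\end{equation}
At $x=c$, this gives
\begin{equation}\label{5.s}
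  -3\eta\le w\dot s\le-\eta.
\end{equation}

Now let $x\in D$ be arbitrary. By \eqref{5.grad}, the second integral in \eqref{5.b} is $O(\eta)$. In the first one, replacing $x'$ by $\bar c$ changes $\zeta$ and $\varphi$ by $O(\eta)$. From now on, $\zeta$ and $\varphi$ are evaluated at $x-\bar c(t)$. We obtain, in $D$,
\begin{equation}\label{5.out}
  wb_2=-\pa_\zeta\Psi(\zeta,\varphi)+O(\eta),\quad\zeta=(1+O(\eta))y_2,\quad\varphi-\varphi_0=O(\eta)Y.
\end{equation}
By symmetry, $wb_1=O(1)$.

Let $\cD=w^2(\pa_t+b\cdot\na)$. Then
$$
  \cD y_2=w(b_2(x)-b_2(c))-\alpha(w\dot s)\frac{wy_2}s,\quad
  \cD(\pm\zeta+\varphi)=w\na(\pm\zeta+\varphi)\cdot(wb-w\dot{\bar c}).
$$
We deduce from \eqref{5.grad}--\eqref{5.out} that
\begin{align}
  &\cD y_2=-y_2+o(1)\quad\mbox{if }Y\le1,\label{5.D1}\\
  &\cD y_2=-\pa_\zeta\Psi+O(\eta),\quad\cD(\pm\zeta+\varphi)=\mp\pa_\zeta\Psi+O(\eta)\quad\mbox{in }D,\label{5.D2}\\
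  &(\alpha-1)\eta^2\le\cD\varphi_0=(\alpha-1)\eta|w\dot s|\le3\eta^2.\label{5.D3}
\end{align}

{\em Step 5: A Lyapunov function.} Let $\Theta:\R\to\R$ be smooth and nondecreasing, with $\Theta(0)=0$, $\Theta(a+2\pi)=\Theta(a)+2\pi$, and $\Theta'(a)=0$ whenever $\cos a\le1/2$. This staircase increases only where the ripples push inward, and $|\Theta(a)-a|\le7$. Define
$$
  A_\pm=\pm y_2,\quad B_\pm=2\big(\Theta(\pm\zeta+\varphi)-\varphi_0\big)-30.
$$
Let $\mathcal U$ consist of these four functions and their compositions with $x\mapsto x^*$, and let $U_{\max}=\max_{U\in\mathcal U}U$. For small $\eta$, \eqref{5.out} implies that, in $D$,
\begin{equation}\label{5.B}
  |B_\pm-(\pm2y_2-30)|\le14+Y/10,\quad U_{\max}\ge\max\{Y,\,1.9\,Y-44\}.
\end{equation}
Furthermore, $|\cD U|+w|\na U|+w^2|\Delta U|\le C$ in $D$ for all $U\in\mathcal U$.

We claim that, at every point of $D$ and for every $U\in\mathcal U$,
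\begin{equation}\label{5.claim}
  Y\ge\rho/2\ \mbox{ and }\ U\ge U_{\max}-\rho/4\quad\mbox{imply}\quad\cD U\le-c_0,
\end{equation}
where $c_0=\min\{\rho/8,2(\alpha-1)\eta^2\}$. By symmetry, it suffices to consider $A_\pm$ and $B_\pm$.

Let $U=A_\pm$. By \eqref{5.B}, $\pm y_2\ge Y-\rho/4\ge\rho/4$ and $Y\ge1.9\,Y-45$, that is, $Y\le50$. If $Y\le1$, then \eqref{5.D1} gives $\cD U\le-\rho/4+o(1)$. If $1<Y\le50$, then $1/2\le\pm\zeta\le60$, and \eqref{5.P2} and \eqref{5.D2} give $\cD U\le-1/4+O(\eta)$. In both cases, $\cD U\le-c_0$.

Let $U=B_\pm$. Then $B_\pm\ge Y-1$, so \eqref{5.B} gives $\pm y_2\ge7.5$ and hence $\pm\zeta\ge6$. Wherever $\Theta'(\pm\zeta+\varphi)>0$, it follows from \eqref{5.P3} and \eqref{5.D2} that $\cD(\pm\zeta+\varphi)\le-1/2+O(\eta)\le0$. Thus $\cD U\le-2\cD\varphi_0\le-c_0$ by \eqref{5.D3}. This proves \eqref{5.claim}, and $\eta$ is now fixed.

Set
$$
  \lambda=\sigma^{-1/2},\quad V=\sum_{U\in\mathcal U}e^{\lambda U}\ge e^{\lambda Y},\quad\cL=\cD+\sigma w^2\Delta.
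$$
Since $\sigma\lambda=o(1)$, we have $\cL e^{\lambda U}=\lambda e^{\lambda U}(\cD U+o(1))$. The terms of $V$ with $U<U_{\max}-\rho/4$ add up to at most $8e^{-\lambda\rho/4}V$. By \eqref{5.claim}, $\cL V\le\lambda(-c_0+o(1))V\le-V$ where $Y\ge\rho/2$. Where $Y\le\rho/2$, we have $U_{\max}=Y$ and so $V\le8e^{\lambda\rho/2}$. Hence, with $\Lambda=C\lambda e^{\lambda\rho/2}$,
\begin{equation}\label{5.V}
  \cL V\le-V+\Lambda\quad\mbox{in }D,\qquad V\le\Lambda\quad\mbox{in }\{Y\le\rho/2\}.
\end{equation}
For small $\sigma$, we also have $\Lambda\le e^{\lambda\rho}\le e^{\lambda\varphi_0}$ and $\lambda\cD\varphi_0\ge1$.

{\em Step 6: The mass stays in the core.} Let $W$ be a Brownian motion, and let $X$ solve $dX=b(X,t)dt+\sqrt{2\sigma}\,dW$ with initial density $\beta$. The density of $X_t$ solves the same linear equation as $u_1$. By comparison, $u_1(t)$ is at least $1-\eps/4$ times this density. Let $\tau$ be the first time at which $X_t\notin D(t)$. By \eqref{5.V} and It\^o's formula, the functions
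$$
  \exp\bigg(\int_0^tw^{-2}dt'\bigg)(V-\Lambda)\quad\mbox{and}\quad e^{-\lambda\varphi_0}(V+\Lambda),
$$
evaluated along $X$ and stopped at $\tau$, are bounded supermartingales on $[0,T]$.

The first one is nonpositive at time $0$ and nonnegative at time $\tau$. Therefore, $\mathbb E[V(X_t,t)\mathrm{1}_{\{\tau>t\}}]\le\Lambda$, and
$$
  \PP(\tau>t,\ X_t\notin Q(t))\le\Lambda e^{-\lambda\rho}.
$$
The second one is positive, at most $2\Lambda e^{-\lambda\rho}$ at time $0$, and at least $1$ at time $\tau$. Therefore, $\PP(\tau\le t)\le2\Lambda e^{-\lambda\rho}$. Since $\eps=\lambda^{-6}$, we obtain $\PP(X_t\notin Q(t))\le C\lambda e^{-\lambda\rho/2}\le\eps/4$ for small $\sigma$. Consequently,
\begin{equation}\label{5.impr}
  \int_{Q(t)}u_1dx\ge(1-\eps/4)^2\ge1-\eps/2,\quad 0\le t\le T.
\end{equation}

{\em Step 7: End of the proof.} The good times form an interval that contains $0$. It is open in $[0,T^*)$ by \eqref{5.s} and \eqref{5.impr}. It is also closed in $[0,T^*)$: on compact time intervals $u$ is bounded, so \eqref{5.boot} keeps $s$ away from zero. Hence every $T<T^*$ is good.

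Now \eqref{5.s} gives $s^\alpha\dot s\le-\eta$ on $[0,T^*)$, and so $T^*\le\sigma^{1+\alpha}/\eta<\infty$. By Lemma \ref{lem.local}, $\int_0^{T^*}I\,dt=\infty$. A global weak solution would coincide with $u$ on $(0,T^*)$, which contradicts \eqref{2.class}. Finally, \eqref{5.I} forces $s(t)\to0$ as $t\to T^*$. The cores, which carry the fraction $1-\eps$ or more of each species, therefore shrink to the origin. This proves Theorem \ref{thm.bu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Auxiliary results}\label{aux}

The first lemma collects known facts about the Fisher information; compare \cite{BaEm85,JuMa08}.

\begin{lemma}\label{lem.fisher}
Let $v$ be smooth and positive on $\dom$. Then
$$
  I(v)^2\le d\|v\|_1J(v),\quad\int_\dom\frac{|\na^2v|^2}vdx\le C(d)J(v).
$$
If $\pa_tv=\sigma\Delta v+\diver(v\na p)$ with a smooth function $p$, then
$$
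  \frac{d}{dt}I(v)\le-\sigma J(v)+\frac1\sigma\int_\dom v|\na^2p|^2dx.
$$
\end{lemma}

\begin{proof}
Let $f=\log v$. The first inequality follows from $I(v)=-\int v\Delta f$. The second follows from $\na^2v=v(\na^2f+\na f\otimes\na f)$ and
$$
  \int v|\na f|^4=-\int v\big(|\na f|^2\Delta f+2\na f\cdot\na^2f\na f\big)
  \le(\sqrt d+2)J(v)^{1/2}\bigg(\int v|\na f|^4\bigg)^{1/2}.
$$
For the third, set $\mu=\sigma f+p$, so that $\pa_tv=\diver(v\na\mu)$. Since $v\na(2\Delta f+|\na f|^2)=2\diver(v\na^2f)$,
$$
  \frac{d}{dt}I(v)=-\int(2\Delta f+|\na f|^2)\pa_tv=-2\int v\na^2\mu:\na^2f
  =-2\sigma J(v)-2\int v\na^2p:\na^2f.
$$
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem.orlicz}
Let $e^{\lambda|f|}\in L^1(\dom)$ for all $\lambda>0$. Then, for all $\lambda>0$ and $v\ge0$,
$$
  \big\||f|*v\big\|_\infty\le\frac1\lambda\bigg(H(v)+\int_\dom e^{\lambda|f|}dz\bigg),\quad
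  \lim_{h\to0}\int_\dom e^{\lambda|f-\theta_h*f|}dz=1.
$$
\end{lemma}

\begin{proof}
The inequality follows from $ab\le a\log a+e^b$ for $a,b\ge0$. The functions $e^{\lambda|f-\theta_h*f|}$ tend to $1$ in measure. They are bounded in $L^2(\dom)$ by the H\"older and Jensen inequalities, so Vitali's theorem applies.
\end{proof}

The next lemma shows that a drift of critical size cannot concentrate mass on a hyperplane. The constant $C_0$ need not be small.

\begin{lemma}\label{lem.slab}
Let $\sigma,C_0,r_0,\eps>0$. Every sufficiently small $h>0$, depending only on these numbers, has the following property. Let $b$ be a smooth vector field and $v$ a smooth probability density with $\pa_tv=\sigma\Delta v-\diver(vb)$ on $\dom\times[t-r_0^2,t]$. If
$$
  \int_{t-r^2}^t\|b\|_\infty dt'\le C_0r\quad\mbox{for }h\le r\le r_0,
$$
then $\int_{\{\dist(x_k,a)\le h\}}v(x,t)dx\le\eps$ for all $a\in\T$ and $k=1,\ldots,d$.
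\end{lemma}

\begin{proof}
Let $L\ge2+C_0$, $r_j=L^jh$, and $t_j=t-r_j^2$ for $j=0,\ldots,m$. We assume that
\begin{equation}\label{A.r}
  r_m\le\min\{r_0,1/(4+4C_0)\}.
\end{equation}
For the diffusion $dX=b\,dt+\sqrt{2\sigma}\,dW$ on $\dom$, with $k$th coordinate $X^k$, set
$$
  f_j(x)=\PP\big(\dist(X_t^k,a)\le h\,\big|\,X_{t_j}=x\big).
$$
During $[t_j,t]$, the drift moves $X$ by at most $C_0r_j$. By Chebyshev's inequality,
$$
  f_j(x)\le\delta_L:=2\sigma(L-1-C_0)^{-2}\quad\mbox{if }\dist(x_k,a)\ge Lr_j.
$$

Next, let $j<m$ and start $X$ at time $t_{j+1}$ from any point. The event $\dist(X_{t_j}^k,a)<r_{j+1}$ forces $\sqrt{2\sigma}(W_{t_j}^k-W_{t_{j+1}}^k)$ to lie, modulo $1$, in a fixed arc of length $\ell=2(1+C_0)r_{j+1}\le1/2$. This Gaussian variable has variance between $\sigma r_{j+1}^2$ and $2\sigma r_{j+1}^2$. Its density on $[0,2\ell]$ is therefore at least $\kappa/\ell$, where $\kappa=\kappa(\sigma,C_0)\in(0,1)$. At least half of $[0,2\ell]$ projects outside the arc, so the event has probability at most $1-\kappa$.

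The Markov property now gives $\|f_{j+1}\|_\infty\le(1-\kappa)\|f_j\|_\infty+\delta_L$. The mass in question equals $\int_\dom f_mv(t_m)dx$ and is thus at most $(1-\kappa)^m+\delta_L/\kappa$. We choose $L$ and $m$ so that this is at most $\eps$. Then \eqref{A.r} holds for all small $h$.
\end{proof}

\section{Local well-posedness for bounded kernels}\label{local}

\begin{lemma}\label{lem.local}
Assume (H1) and (H2). There exist $T^*\in(0,\infty]$ and $u\in C^0([0,T^*);L^2(\dom))$ with the following properties.
\begin{itemize}
\item[(i)] The function $u$ is a weak solution on $(0,T)$ for every $T<T^*$. It conserves the masses and is smooth and positive for $t>0$. It is smooth up to $t=0$ if $u^0$ is smooth.
\item[(ii)] If $T^*<\infty$, then $\int_0^{T^*}I(u)dt=\infty$.
\item[(iii)] Every weak solution on an interval $(0,T)$ equals $u$ on $(0,\min\{T,T^*\})$.
\end{itemize}
\end{lemma}

\begin{proof}
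{\em Step 1: Existence.} Let $\mathcal X_T=C^0([0,T];L^2(\dom))\cap L^2(0,T;H^1(\dom))$. Splitting $K_{ij}$ into a smooth function and a function that is small in $L^2(\dom)$, we obtain, for every $\delta>0$,
\begin{equation}\label{B.p}
  \|\na p_i[v]\|_\infty\le\delta\|\na v\|_2+C_\delta\|v\|_2.
\end{equation}
For $T\le1$, the solution of the heat equation with source $\diver(u_i\na p_i[v])$ and zero datum thus has norm at most $C(\delta+C_\delta\sqrt T)\|u\|_{\mathcal X_T}\|v\|_{\mathcal X_T}$ in $\mathcal X_T$. We choose first $\delta$ and then $T$ small, in terms of an upper bound for $\|u^0\|_2$. The contraction principle gives a solution $u\in\mathcal X_T$.

Suppose that $u,\tilde u,v\in\mathcal X_T$, $f\in L^2(\Omega_T)$, and
\begin{equation}\label{B.lin}
  \pa_tv_i-\sigma_i\Delta v_i=\diver\big(v_i\na p_i[u]+\tilde u_i\na p_i[v]+f_i\big).
\end{equation}
We test with $v_i$ and use \eqref{B.p} with small $\delta$. Since $\na p_i[u]\in L^2(0,T;L^\infty(\dom))$, Gronwall's lemma yields
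\begin{equation}\label{B.est}
  \|v\|_{\mathcal X_T}\le C\big(\|v(0)\|_2+\|f\|_{L^2(\Omega_T)}\big),
\end{equation}
where $C$ depends on $T$ and on the norms of $u$ and $\tilde u$. In particular, solutions are unique in $\mathcal X_T$. Hence there is a maximal solution on some interval $[0,T^*)$, and $\|u(t)\|_2\to\infty$ as $t\to T^*$ if $T^*<\infty$. The test functions $\min\{u_i,0\}$ and $1$ show nonnegativity and mass conservation.

{\em Step 2: Proof of (i) and (ii).} Suppose that the spatial derivatives of $u$ up to order $m\ge0$ have finite $\mathcal X$-norm on compact subintervals of $(0,T^*)$. A spatial difference quotient of a derivative of order $m$ solves \eqref{B.lin}, where $\tilde u$ is a translate of $u$. By the Leibniz rule, $f$ is a sum of products in which each factor carries at most $m$ derivatives or difference quotients of $u$ or of $\na p_i[u]$. The former factors are bounded in $L_t^\infty L_x^2$ and, by \eqref{B.p}, the latter in $L_t^2L_x^\infty$. We apply \eqref{B.est} from a time at which $u\in H^{m+1}(\dom)$. Almost every time is admissible, and so is $t=0$ for smooth data. This proves the same statement for $m+1$.

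Time regularity now follows from the equation, and positivity from the strong maximum principle. The inequality
$$
  \frac d{dt}H(u_i)+\frac{\sigma_i}2I(u_i)\le\frac{M_i}{2\sigma_i}\|\na p_i[u]\|_\infty^2
$$
gives \eqref{2.class} and thus (i). Testing with $u_i$ and using \eqref{2.drift}, we find that $\frac d{dt}\|u\|_2^2\le CI(u)\|u\|_2^2$, which implies (ii).

{\em Step 3: Proof of (iii).} Let $\tilde u$ be a weak solution on $(0,T)$. By \eqref{2.drift}, $a(t)=\|\na p_i[\tilde u(t)]\|_\infty$ belongs to $L^2(0,T)$. The Galerkin method therefore gives a solution $v\in\mathcal X_T$ of the linear problem $\pa_tv-\sigma_i\Delta v=\diver(v\na p_i[\tilde u])$, $v(0)=u_i^0$. By Duhamel's formula, the bounded function $e(t)=\|\tilde u_i(t)-v(t)\|_1$ satisfies
$$
  e(t)\le C\int_0^t(t-t')^{-1/2}a(t')e(t')dt'.
$$
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$. Hence $\|e\|_{L^4(0,t)}\le C\|a\|_{L^2(0,t)}\|e\|_{L^4(0,t)}$, and $e=0$ as long as $C\|a\|_{L^2(0,t)}<1$. Finitely many repetitions give $e=0$ on $(0,T)$. Thus $\tilde u\in\mathcal X_T$, and the uniqueness from Step 1 applies.
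\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
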